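\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rk}{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\p{\partial}
\newcommand\op[1]{\operatorname{#1}}
\newcommand\gr{\op{gr}}
\newcommand\Sol{\op{Sol}}
\newcommand\Ext{\op{Ext}^1}
\newcommand\Lie{\mathcal L}
\newcommand\s{\mathfrak s}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cH{\mathcal H}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cQ{\mathcal Q}
\newcommand\cU{\mathcal U}
\newcommand\cV{\mathcal V}
\newcommand\cZ{\mathcal Z}

\begin{document}

\title{The structure of infinite symmetry algebras\\ of almost complex manifolds}
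\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the algebra of local symmetries of an arbitrary smooth almost complex structure $J$ near a generic point, in every dimension. If this algebra is infinite-dimensional, then $J$ projects to a complex structure along a canonical pseudoholomorphic foliation. The algebra always consists of three layers: an ideal that comes from a holomorphic Lie pseudogroup, an Abelian layer of generalized analytic functions of one variable, and a finite-dimensional quotient. Conversely, every algebra of each of these three kinds is the full symmetry algebra of some $J$.%
\footnote{MSC numbers: 32Q60, 53C15; 58H05, 35N10, 30G20.\\ Keywords: almost complex structure, symmetry, Lie pseudogroup, pseudoholomorphic foliation, generalized analytic function, $D$-module.}
\end{abstract}

\section*{Introduction and Results}

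Let $J$ be a $C^\infty$ almost complex structure on a connected manifold $M$ of dimension $2n$. Denote by $\s$ the sheaf of its infinitesimal symmetries, that is, of real vector fields $X$ with $\Lie_XJ=0$. For integrable $J$ the stalk $\s_x$ consists of all holomorphic vector fields, and for generic $J$ it is zero.

Kruglikov \cite{K} asked what occurs between these extremes. He proposed that an infinite-dimensional $\s$ always reveals an integrable structure, such as a pseudoholomorphic foliation, and he proved this for $n=2$. For $n>2$ he showed that $\s$ is finite-dimensional when the Nijenhuis tensor $N_J$ is onto, and he studied, formally or analytically, the non-integrable structures with the largest $\s$. The subsequent papers \cite{AKW,KW} concern homogeneous or non-degenerate structures with $n=3$. Here we treat all structures, in all dimensions, without assuming transitivity or analyticity.

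Our first result confirms the proposal. Let $\hat L\subset T^\C M$ be the span of all iterated brackets of $(0,1)$-fields, including the fields themselves.

\begin{main}\label{thA}
One of the following holds.

{\rm(a)} $\hat L=T^\C M$ at some point. Then $\dim\s(M)\le2n\binom{2n}{n}$. Moreover, there is a point of $M$ at which pseudoholomorphic maps from $M$ to any almost complex manifold are determined by their $n$-jets.

{\rm(b)} An open dense subset of $M$ carries a canonical pseudoholomorphic foliation of positive codimension, along which $J$ projects to a complex structure.

In particular, if $\dim\s_x=\infty$, then {\rm(b)} holds in a neighborhood of $x$.
\end{main}

We write $z=(z_1,\dots,z_c)$ for holomorphic coordinates on the local leaf space of this foliation, with $c=0$ where $\hat L=T^\C M$. To describe $\s$ itself we need two classical notions.

A \emph{holomorphic Lie algebra sheaf} on a complex manifold $P$ is a sheaf $\g$ of complex Lie algebras of holomorphic vector fields with the following property: for some $q\ge1$ the $q$-jets of its sections form a holomorphic subbundle $R_q\subset J^q(TP)$, and $\g$ is the sheaf of all solutions of $R_q$. This is the infinitesimal form of a holomorphic Lie pseudogroup.

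A \emph{Vekua system} is a linear system with smooth coefficients on a disc in $\C(\zeta)$, for unknowns $w\in\C^r$ and $\varphi\in\R^m$ ($r,m\ge0$), of the form
\begin{equation}\label{Vek}
w_{\bar\zeta}=A_1w+A_2\bar w+A_3\varphi,\qquad \varphi_\zeta=B_1w+B_2\bar w+B_3\varphi .
\end{equation}
Its solutions are generalized analytic vectors $w$ in the sense of Bers and Vekua \cite{V}, coupled to finitely many real potentials $\varphi$. Our main result is the following.

\begin{main}\label{thB}
Near every point $x$ of an open dense subset of $M$ there are ideals $\s^1\subset\s^0$ of $\s$ with the following properties.

{\rm(i)} The algebra $\s_x/\s^0_x$ is finite-dimensional.

{\rm(ii)} The algebra $\s^0_x/\s^1_x$ is Abelian. A linear differential operator, followed by restriction to a pseudoholomorphic disc through $x$, maps it isomorphically onto the space of germs of solutions of a Vekua system.

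{\rm(iii)} The algebra $\s^1_x$ is zero or infinite-dimensional. It is the quotient of a stalk of a holomorphic Lie algebra sheaf by a finite-dimensional real subspace of the center. Its elements are the fields $\op{Re}\sum_a h^a(z)Y_a$, where the $Y_a$ are fixed smooth complex vector fields and $h=(h^a)$ runs through the holomorphic solutions of a holomorphic linear system.

{\rm(iv)} Modulo a central ideal, $\s^0_x$ is a complex Lie algebra.
\end{main}

So there are only two sources of infinite symmetry. Either $J$ is invariant under an action of an infinite holomorphic Lie pseudogroup, or $\s_x$ has an Abelian ideal of finite codimension formed by generalized analytic functions. In particular, all symmetry that depends on functions of two or more variables is holomorphic, however non-integrable $J$ may be. The sub-maximal models of \cite{K} in dimensions 6 and 4 illustrate the two cases.

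None of the three classes of algebras in Theorem \ref{thB} can be narrowed.

\begin{main}\label{thC}
Let $\g_p$ be a stalk of a holomorphic Lie algebra sheaf, $\mathfrak v$ the Abelian algebra of germs of solutions of a Vekua system at a point, and $\mathfrak k$ a finite-dimensional real Lie algebra. Any of them may be zero. Then there are an almost complex manifold and a point $x$ on it with $\s_x\simeq\g_p\oplus\mathfrak v\oplus\mathfrak k$.
\end{main}

Theorem \ref{thB} concerns generic points, as does the 4-dimensional result of \cite{K}. By unique continuation the global algebra $\s(M)$ embeds into each stalk that it describes. We do not classify the extensions between the three layers, and we do not claim that the bounds in Theorem \ref{thA} are optimal.

The relation of $\hat L$ to holomorphic functions is well known \cite{Ni,Mu,CGG}. A formal version of the finiteness in Theorem \ref{thA}, without bounds, can also be extracted from the integrability of characteristics \cite{Ga}. The closest relatives of Theorem \ref{thB} are the Jordan--H\"older theorems for transitive Lie algebras \cite{Gu,Co} and for differential algebraic groups \cite{CS}; our $\s^0$ is analogous to the strong identity component of \cite{CS}. Those theorems allow chains of any length. The reduction to three layers comes from the fact that the projective characteristic variety of the equation $\Lie_XJ=0$ lies in two disjoint linear spaces. We attach a filtration to each of them, by an elementary form of microlocalization. The splitting that results is a differential analog of Hartshorne's connectedness theorem \cite{Ha}.

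Theorem \ref{thA} is proved in Section \ref{S2}. Theorem \ref{thB} is deduced in Section \ref{S5} from Theorems \ref{split}, \ref{noprod} and \ref{exact}. Theorem \ref{thC} is proved in Section \ref{S6}.

\section{Background: Linear systems at generic points}\label{S1}

The following device lets us treat smooth coefficients as elements of a field. Fix a coordinate patch $U_0\subset M$. By Zorn's lemma, choose a maximal family $\cU$ of non-empty open subsets of $U_0$ that is closed under finite intersections. An open subset of $U_0$ either belongs to $\cU$ or misses a member of $\cU$. Hence a dense open subset of a member is a member, and if a member is a finite union of open sets, then one of these is a member. Since $U_0$ is arbitrary, a local statement proved on some member of $\cU$ holds on an open dense subset of $M$.

The ring
$$
K=\varinjlim_{U\in\cU}C^\infty(U,\C)
$$
is a field, because either $\{f\ne0\}\in\cU$ or $f$ vanishes on a member of $\cU$. Any finite set of identities in $K$ holds on some $U\in\cU$.

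We will often use \emph{patching}. Suppose that smooth data with some local property exist near each point of $U\in\cU$. Take a maximal disjoint family of open subsets of $U$ carrying such data. Its union is dense in $U$, so the data exist over $K$.

Let $T=T'\oplus T''$ be the $K$-space of complex vector fields, split into types $(1,0)$ and $(0,1)$. Let $D=\bigcup D_l$ be the ring of differential operators over $K$, filtered by order. It is Noetherian, and $\gr D$ is the symmetric algebra $ST$. A linear system defines a finitely generated left $D$-module $\cM$, whose elements are the linear differential expressions in the unknowns modulo the equations.

A filtration $F_l$ of $\cM$ is \emph{good} if it is increasing, exhaustive, zero for $l\ll0$, satisfies $D_1F_l\subset F_{l+1}$, and $\gr\cM$ is finitely generated over $ST$. Good filtrations induce good filtrations on submodules and quotients. A morphism shifts them by a bounded amount. The support of $\gr\cM$, the characteristic variety, does not depend on the good filtration.

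A free resolution $D^{m_2}\to D^{m_1}\to D^{m_0}\to\cM\to0$ gives a complex of sheaves $(C^\infty)^{m_0}\to(C^\infty)^{m_1}\to(C^\infty)^{m_2}$ on some $U\in\cU$. Denote its first kernel by $\Sol(\cM)$ and its middle cohomology by $\Ext(\cM)$. Thus $\Ext(\cM)=0$ means that the inhomogeneous system is locally solvable whenever the right-hand side satisfies the compatibility conditions. \emph{Statements about these sheaves are understood after restriction to a sufficiently small member of $\cU$.} With this convention they do not depend on the resolution, and short exact sequences of modules give the usual long exact sequences. Indeed, each of these assertions rests on finitely many operator identities.

\section{Finiteness in the absence of holomorphic functions}\label{S2}

Consider sections $u$ of a complex vector bundle of rank $m$ over $M$ that satisfy, in local frames, a linear Cauchy--Riemann equation with smooth coefficients:
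\begin{equation}\label{CR}
Lu=\alpha(L)\,u+\beta(L)\,\bar u\qquad\text{for all $(0,1)$-fields }L.
\end{equation}
A symmetry $X$ satisfies $[X,L]^{1,0}=0$, which is such an equation for $u=X^{1,0}$.

Let $\cA$ be the space of operators of the form (function)$\,+\,$($(1,0)$-field), and define $\cB$ in the same way with $(0,1)$-fields. A product of spaces of operators means the span of the products. The commutator of two vector fields is a vector field, and $\cA+\cB$ lies in both $\cA\cB$ and $\cB\cA$. Therefore
\begin{equation}\label{AB}
\cA\cB=\cB\cA .
\end{equation}

\begin{theorem}\label{jets}
Suppose that the brackets of length $\le s$ of $(0,1)$-fields span $T_x^\C M$.

{\rm(i)} A solution of \eqref{CR} on $M$ is determined by its $(s-1)$-jet at $x$. The solutions form a space of real dimension at most $2m\binom{n+s-1}{n}$.

{\rm(ii)} A pseudoholomorphic map from $M$ to any almost complex manifold is determined by its $(s-1)$-jet at $x$.
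\end{theorem}

\begin{proof}
(i) Near $x$ put $W_{a,b}=\cA^au+\cB^b\bar u$ for $a,b\ge0$, where $\cA^0=\cB^0=C^\infty$ and the operators are applied to all components. By \eqref{CR} and its conjugate, $\cB u$ and $\cA\bar u$ lie in $W_{0,0}$. Hence $\cB W_{0,b}\subset W_{0,b+1}$. Then by \eqref{AB}
$$
\cA W_{a,b}=\cA^{a+1}u+\cB^b\cA\bar u\subset W_{a+1,b}.
$$
Since $\cB^su\subset W_{0,s-1}$, we get
\begin{equation}\label{key}
\cA^{k-1}\cB^su\subset W_{k-1,s-1}\qquad(k\ge1).
\end{equation}

Let $u$ vanish at $x$ to exact order $k$. By \eqref{CR} its leading term $u_k$ is a holomorphic polynomial on $(T_xM,J)$. Suppose $k\ge s$. Then all elements of $W_{k-1,s-1}$ vanish at $x$. The space $\cB^s$ contains all vector fields near $x$, so by \eqref{key} all elements of $\cA^ku$ vanish at $x$. This gives $u_k=0$, a contradiction.

Thus a solution with zero $(s-1)$-jet at $x$ is flat at $x$. For a local frame $L_j$ of $(0,1)$-fields, the operator $\sum\bar L_jL_j$ is scalar and elliptic with real principal symbol, and its value on $u$ is linear in the $1$-jets of $u,\bar u$. Aronszajn's unique continuation theorem \cite{Ar} now gives $u\equiv0$. Counting the possible leading terms gives the bound.

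(ii) Let $f,g:M\to(N,J_N)$ be pseudoholomorphic maps that agree at a point. Near this point put $u=f-g$ in a chart of $N$. Then
$$
du\circ J-J_N(f)\,du=\bigl(J_N(f)-J_N(g)\bigr)\,dg ,
$$
and the right-hand side is linear in $u$ with smooth coefficients. So $u$ solves an equation \eqref{CR} in the trivial bundle with complex structure $J_N\circ f$. If $f,g$ have the same $(s-1)$-jet at $x$, then by (i) they agree near $x$. The set where they agree to infinite order is closed, and it is open by unique continuation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
On an open dense set the spans of the brackets of length $\le j$ have locally constant rank for all $j\le n+2$. These ranks start from $n$ and increase strictly until they stabilize. So on this set $\hat L$ is an involutive bundle spanned by the brackets of length $\le n+1$.

If $\hat L=T^\C M$ at some point, then this holds on an open set. Theorem \ref{jets} then applies at some point with $s=n+1$, and we get (a).

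Otherwise $\hat L$ has corank $c\ge1$ everywhere. Note that $\hat L$ and its conjugate span $T^\C M$. By Nirenberg's complex Frobenius theorem \cite{Ni}, on our open dense set there are local coordinates $(z,t)\in\C^c\times\R^{2n-2c}$ with
\begin{equation}\label{zt}
\hat L=\langle\p_{\bar z},\p_t\rangle .
\end{equation}
Since $T^{0,1}M\subset\hat L$, the map $z$ is a pseudoholomorphic submersion. Its fibers are tangent to $\hat L\cap TM$, and they form the foliation in (b).

Finally, if $\dim\s_x=\infty$, then the bound in (a) fails on a connected neighborhood of $x$.
\end{proof}

Surjectivity of $N_J$ is the case $s=2$ of Theorem \ref{jets}.

\section{Modules of Cauchy--Riemann type}\label{S3}

From now on $\cA=K+T'$ and $\cB=K+T''$. Relation \eqref{AB} still holds. For the same reason $(K+E)D_1=D_1(K+E)$ for every subspace $E\subset T$.

\begin{dfn}
A module $\cM$ with a good filtration $F$ is of \emph{Cauchy--Riemann type} if $\cA\cB F_l\subset F_{l+1}$ for all $l$, that is, if $T'T''$ annihilates $\gr\cM$. It is \emph{holomorphic} if, in addition, it is a union of finite-dimensional $\cB$-stable $K$-subspaces. With $\cA$ in place of $\cB$ we call it \emph{antiholomorphic}.
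\end{dfn}

These classes are closed under submodules and quotients. Equation \eqref{CR} together with its conjugate, with $u$ and $\bar u$ regarded as independent unknowns, gives a module of Cauchy--Riemann type. Indeed, $T''$ kills the symbol of $u$, and $T'$ kills that of $\bar u$. In this section $\cM$ is any module of Cauchy--Riemann type.

\begin{lem}\label{hol}
The following are equivalent: {\rm(a)} $\cM$ is holomorphic; {\rm(b)} a power of $T''$ kills $\gr\cM$; {\rm(c)} $F_l$ is $\cB$-stable for all large $l$.
\end{lem}

\begin{proof}
Assume (a), and choose a finite-dimensional $\cB$-stable subspace $H$ that generates $\cM$. The good filtration $D_lH$ is $\cB$-stable, so $T''$ vanishes on the characteristic variety. This is (b). Under (b), the finitely generated module $T''\gr\cM$ is killed by $T'$ and by a power of $T''$. So it is finite-dimensional, which is (c). Clearly (c) implies (a).
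\end{proof}

The union $\cH'$ of all finite-dimensional $\cB$-stable subspaces of $\cM$ is its largest holomorphic submodule. Let $\cH''$ be the largest antiholomorphic submodule. By Lemma \ref{hol}, $\cH_0=\cH'\cap\cH''$ is finite-dimensional. Define
$$
F'_l=\{h\in\cM:\ \cA^ah\subset F_{l+a}\text{ for some }a\ge0\},\qquad l\in\Z .
$$
If the condition holds for $a$, it holds for all larger $a$. So $F'$ is an increasing filtration by $K$-subspaces, and $F_l\subset F'_l$. The spaces $F'_l$ may be infinite-dimensional. Put $G'=\bigoplus_l F'_l/F'_{l-1}$. Define $F''$ and $G''$ in the same way using $\cB$. Each statement below has a mirror image, with primes and double primes interchanged.

\begin{lem}\label{filt}
{\rm(a)} $\cA F'_l\subset F'_{l+1}$ and $\cB F'_l\subset F'_l$. So $G'$ is a graded $ST$-module killed by $T''$. No non-zero element of $G'$ is killed by $T'$.

{\rm(b)} Each $G'_l$ is finite-dimensional, and some $Z\in T'$ acts injectively on $G'$.

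{\rm(c)} $\bigcap_lF'_l=\cH''$, and $F'_l\cap\cH'=\cH_0$ for $l\ll0$.
\end{lem}

\begin{proof}
(a) The first inclusion is clear. If $\cA^ah\subset F_{l+a}$, then
$$
\cA^{a+1}\cB h=\cA\cB\cA^ah\subset F_{l+a+1},
$$
which gives the second. If $\cA h\subset F'_l$, then $\cA^{a+1}h\subset F_{l+a}$ for large $a$, so $h\in F'_{l-1}$. This is the last claim.

(b) By the definition of $F'$, the kernel of the natural map $\gr\cM\to G'$ consists of the elements killed by a power of $T'$. Also, every element of $G'$ is carried into the image $G$ of this map by a power of $T'$. The module $G$ is finitely generated over $ST'$ and has no $T'$-torsion. Since $K$ is infinite, some $Z\in T'$ avoids all its associated primes, and so acts injectively on $G$. If $Zg=0$ with $g\in G'$, then $Z$ kills $(T')^ag\subset G$ for large $a$. So $(T')^ag=0$, and $g=0$ by (a).

The quotient $G'/G$ is $T'$-torsion, while $G'$ has no such torsion. Hence $G'/G$ embeds into the local cohomology $H^1_{(T')}(G)$, which vanishes in large degrees by Serre's theorem. So $G'_l$ is finite-dimensional for large $l$, and for all $l$ by the injectivity of $Z$.

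(c) If $h\in\cH''$, then all $\cA^ah$ lie in one $F_k$, so $h\in F'_{k-a}$ for all $a$. Conversely, $\bigcap F'_l$ is a submodule by (a). Its graded module for $F$ lies in the kernel of $\gr\cM\to G'$, so it is antiholomorphic by Lemma \ref{hol}.

The kernel of $\gr\cH'\to G'$ is killed by powers of both $T'$ and $T''$, so it vanishes in large degrees. Hence $F'_l\cap\cH'=F_l\cap\cH'$ for large $l$. The spaces $F'_l\cap\cH'$ are thus finite-dimensional, and as $l\to-\infty$ they stabilize at $\cH''\cap\cH'$.
\end{proof}

\begin{theorem}\label{split}
The submodule $\cN'=DF'_l$ does not depend on $l\ll0$. It contains $\cH''$ and is preserved by all endomorphisms of $\cM$. The quotient $\cM/\cN'$ is holomorphic, and it is zero or infinite-dimensional. If $\cN''$ is the mirror image of $\cN'$, then $\dim\gr_l(\cN'\cap\cN'')$ is bounded in $l$.
\end{theorem}

\begin{proof}
By Lemma \ref{filt}(b), $\dim G'_l$ is non-decreasing in $l$. So it has a constant value $d$ for $l\le l_0$, and $Z:G'_{l-1}\to G'_l$ is bijective for these $l$. With $\cZ=K+KZ$ this gives
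$$
F'_l=\cZ F'_{l-1}\qquad(l\le l_0).
$$
Hence $\cN'=DF'_l$ is the same for all $l\le l_0$. It contains $\cH''$ by Lemma \ref{filt}(c). An endomorphism shifts $F$, and therefore $F'$, by a bounded amount, so it preserves $\cN'$. Next,
$$
D_aF'_{l_0}=D_a\cZ^aF'_{l_0-a}=\cZ^aD_aF'_{l_0-a}\subset\cZ^aF'_{l_0}.
$$
Let $e_1,\dots,e_d\in F'_{l_0}$ represent a basis of $G'_{l_0}$. The last inclusion shows that $\cN'$ is spanned by $F'_{l_0}$ and the elements $Z^ie_j$, $i\ge1$. Their symbols in $G'$ are independent, because $Z$ is injective. So every graded piece of $\cN'$ for the filtration $F'$ has dimension $d$.

The images of the $F'_l$ in $\cM/\cN'$ vanish for $l\le l_0$, and their successive quotients have dimensions $\dim G'_l-d$. These images are therefore finite-dimensional, and they are $\cB$-stable. So $\cM/\cN'$ is holomorphic. It is zero or infinite-dimensional, since $\dim G'_l-d$ is non-decreasing.

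Finally, the kernel of $\gr\cM\to G'\oplus G''$ is finite-dimensional. So for large $l$ the space $\gr_l(\cN'\cap\cN'')$ embeds into the sum of the $l$-th graded pieces of $(\cN',F')$ and $(\cN'',F'')$. These have constant dimension.
\end{proof}

The next theorem will control the Lie bracket. Vector fields act on a tensor product over $K$ by the Leibniz rule.

\begin{theorem}\label{noprod}
Every morphism of $D$-modules $\delta:\cM\to(\cM/\cH'')\otimes_K(\cM/\cH')$ is zero.
\end{theorem}

\begin{proof}
By Lemma \ref{filt}(c), $F'$ and $F''$ induce separated filtrations on the first and the second factor respectively, with graded modules $G'$ and $G''$. Let $\Phi$ be their tensor product. A tensor involves only finite-dimensional subspaces of the factors, and these have bases adapted to the filtrations. Hence $\Phi$ is separated, and its graded module is $G'\otimes G''$.

On $G'\otimes G''$ the space $T'$ acts only through the first factor, and $T''$ only through the second. The maps $G'\to\op{Hom}(T',G')$ and $G''\to\op{Hom}(T'',G'')$ are injective, and so is their tensor product. Thus $T'T''$ kills no non-zero element of $G'\otimes G''$.

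Suppose that $h\in F_l$ and that $\delta h\ne0$ has exact $\Phi$-order $\nu$. By the above, $(\cA\cB)^a\delta h$ contains an element of exact order $\nu+2a$. On the other hand, there is a constant $k$ with $\delta(F_j)\subset\Phi_{j+k}$ for all $j$, because $F$ is good. So
$$
(\cA\cB)^a\delta h\subset\delta(F_{l+a})\subset\Phi_{l+a+k}.
$$
For large $a$ this is a contradiction.
\end{proof}

\begin{rk}
For the equation $w_{\bar\zeta}=\bar w$ the module $\cM$ has the basis $\p_\zeta^iw$, $i\in\Z$, where $\p_\zeta^{-1}=\p_{\bar\zeta}$. The space $F'_l$ is spanned by the elements with $i\le l$, so $\cN'=\cN''=\cM$. This equation has no holomorphic part. Up to scaling, it is the equation for the shifts in the 4-dimensional sub-maximal model of \cite{K}.
\end{rk}

\section{Smooth solutions}\label{S4}

On some member of $\cU$ the bundle $\hat L$ has constant rank. By patching, we may assume that the local coordinates $(z,t)$ of \eqref{zt} belong to $K$.

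\begin{lem}\label{holsol}
Let $\cQ$ be a holomorphic module. Then $\Ext(\cQ)=0$. For large $l$ there is a basis $h^1,\dots,h^r$ of $F_l\cQ$ that identifies $\Sol(\cQ)$ with the sheaf of holomorphic solutions $h(z)$ of a holomorphic linear system. The jets of these solutions of any given order form a vector bundle, their values at any point fill $\C^r$, and the stalks are infinite-dimensional if $\dim_K\cQ=\infty$.
\end{lem}

\begin{proof}
For large $l$ the space $F_l$ generates $\cQ$ and is $\cB$-stable. It is then stable under brackets of $(0,1)$-fields, and so under the commuting fields $\p_{\bar z},\p_t$. This is a flat partial connection. By the Frobenius theorem in $t$, the Koszul--Malgrange theorem \cite{KM} in $z$, and patching, $F_l$ has a basis $h=(h^a)$ with $\p_{\bar z}h=\p_th=0$.

Let $K_0\subset K$ be the subfield killed by $\p_{\bar z},\p_t$; it consists of holomorphic functions of $z$. The elements $\p_z^\gamma h^a$ span $\cQ$ and are killed by $\p_{\bar z},\p_t$. All $K$-linear relations among them follow from $K_0$-linear ones, as one sees by differentiating a shortest relation with one coefficient equal to $1$. So $\cQ$ has a presentation
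$$
\p_{\bar z}h=0,\qquad\p_th=0,\qquad R(z,\p_z)h=0,
$$
where $R$ has coefficients in $K_0$. Choose the rows of $R$ to be a monic Janet (Gr\"obner) basis for a Riquier ranking that refines the order. Each row has positive order, since the $h^a$ are independent. Passivity of $R$ is a finite set of identities, so it holds on a member of $\cU$.

Take a compatible right-hand side. By the Poincar\'e--Dolbeault lemma we can solve the first two groups of equations. This reduces the problem to $Rh=f$ with $f$ holomorphic and compatible. The Riquier--Janet theorem \cite{Ja} states that such a passive analytic system has a local holomorphic solution with any prescribed convergent series of parametric derivatives. This proves all the claims.
\end{proof}

By conjugation, $\Ext$ also vanishes for antiholomorphic modules. The following lemma is proved in Appendix \ref{SA}.

\begin{lem}\label{veksol}
Let $\cV$ be of Cauchy--Riemann type, with $\dim\gr_l\cV$ bounded. Then $\Ext(\cV)=0$. Suppose also that $\cV$ has a complex conjugation that preserves its filtration. Then through each point of a member of $\cU$ there passes a pseudoholomorphic disc, such that restriction to it identifies the germs of real solutions of $\cV$ with the germs of solutions of a Vekua system.
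\end{lem}

\begin{theorem}\label{exact}
The functor $\Sol$ is exact on modules of Cauchy--Riemann type.
\end{theorem}

\begin{proof}
Consider the chain $\cM\supset\cN'\supset\cN'\cap\cN''\supset0$. By Theorem \ref{split} the first quotient is holomorphic. The second embeds into $\cM/\cN''$, so it is antiholomorphic. The third has bounded graded pieces. Lemmas \ref{holsol} and \ref{veksol} give $\Ext(\cM)=0$, and exactness follows.
\end{proof}

\section{The three layers of the symmetry algebra}\label{S5}

We now prove Theorem \ref{thB}. Let $\cM$ be the module of the equation $\Lie_XJ=0$ on complex vector fields, filtered by the order in $X$. It is of Cauchy--Riemann type, and $\Sol(\cM)=\s_\C$ is the complexification of $\s$. Conjugation acts on $\cM$ and interchanges primed and double primed objects. Define subsheaves of $\s_\C$ by
\begin{gather*}
\s'=\Sol(\cM/\cH''),\qquad\s''=\Sol(\cM/\cH'),\qquad\h=\Sol(\cM/\cN'),\\
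\s^0_\C=\Sol(\cM/\cH_0),\qquad\s^1_\C=\Sol\bigl(\cM/(\cN'\cap\cN'')\bigr).
\end{gather*}
Then $\h\subset\s'$ and $\bar\h\subset\s''$. Let $\s^0$ and $\s^1$ be the real parts of $\s^0_\C$ and $\s^1_\C$.

For any two submodules $\cN_1,\cN_2$ there is an exact sequence
$$
0\to\cM/(\cN_1\cap\cN_2)\to\cM/\cN_1\oplus\cM/\cN_2\to\cM/(\cN_1+\cN_2)\to0.
$$
So Theorem \ref{exact} gives
\begin{equation}\label{sums}
\s^0_\C=\s'+\s'',\qquad\s^1_\C=\h+\bar\h,\qquad\s^0_\C/\s^1_\C=\Sol(\cV),
\end{equation}
where $\cV=(\cN'\cap\cN'')/\cH_0$. Also $\s_\C/\s^0_\C=\Sol(\cH_0)$, which proves (i).

\begin{lem}\label{br}
The five sheaves above are ideals of $\s_\C$. Moreover $[\s',\s'']=0$ and $[\s',\s^0_\C]\subset\h$.
\end{lem}

\begin{proof}
Each claim has the form $[\mathfrak a,\mathfrak b]\subset\mathfrak c$, where $\mathfrak c$ is cut out by a differential operator $Q$. It suffices to check it for solutions defined over $K$. Indeed, the set of points at which $Q[X,Y]\ne0$ for some germs $X\in\mathfrak a$, $Y\in\mathfrak b$ is open. If it belongs to $\cU$, patching gives a counterexample over $K$. Otherwise it misses a member of $\cU$.

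The identity $\Lie_{[X,Y]}J=\Lie_X\Lie_YJ-\Lie_Y\Lie_XJ$ shows that the formula $(\delta h)(X,Y)=h([X,Y])$ defines a morphism $\delta:\cM\to\cM\otimes_K\cM$. A solution $X$ over $K$ is a morphism $\cM\to K$. It gives the endomorphism $\delta_X=(X\otimes1)\delta$ of $\cM$, which induces $Y\mapsto[X,Y]$ on solutions. The submodules $\cH',\cH'',\cN',\cN''$ are preserved by all endomorphisms. Hence our sheaves are ideals.

Let $X\in\s'$. By Theorem \ref{noprod} the image of $\delta_X$ lies in $\cH'$, so $[X,\s'']=0$. Since $\delta_X$ shifts $F'$ by a bounded amount $k$, Lemma \ref{filt}(c) gives
$$
\delta_X(F'_l)\subset F'_{l+k}\cap\cH'=\cH_0\qquad(l\ll0).
$$
Thus $\delta_X(\cN')\subset\cH_0$, which means that $[X,\s^0_\C]\subset\h$.
\end{proof}

By Lemma \ref{br}, its conjugate and \eqref{sums}, we have $[\s^0,\s^0]\subset\s^1$. By Theorem \ref{split}, Lemma \ref{veksol} applies to $\cV$. This proves (ii).

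The ideal $\mathfrak z=\s'\cap\s''$ commutes with $\s'$ and with $\s''$, so it is central in $\s^0_\C$. The quotient $\s^0_\C/\mathfrak z$ is the direct sum of the conjugate ideals $\s'/\mathfrak z$ and $\s''/\mathfrak z$. Its real part is therefore isomorphic to the complex Lie algebra $\s'/\mathfrak z$. This proves (iv).

It remains to prove (iii). Since $[\h,\bar\h]=0$, the map $X\mapsto X+\bar X$ is a homomorphism of real Lie algebras $\h\to\s^1$, and it is onto by \eqref{sums}. Its kernel lies in $\h\cap\bar\h=\Sol(\cM/(\cN'+\cN''))$, which is central in $\h$. The module $\cM/(\cN'+\cN'')$ is both holomorphic and antiholomorphic, so the kernel is finite-dimensional.

Apply Lemma \ref{holsol} to $\cQ=\cM/\cN'$. The $h^a$ are differential operators of order $\le l$ in $X$. For $X\in\h$ the functions $h^a(X)$ are holomorphic, and the $l$-jet of $X$ is a linear function of them with smooth coefficients. In particular $X=\sum h^a(X)Y_a$ with fixed smooth fields $Y_a$. By Theorem \ref{split}, $\h_x$ is zero or infinite-dimensional. We must still show that it is a stalk of a holomorphic Lie algebra sheaf.

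In the expression $h^a([X,Y])-X(h^a(Y))+Y(h^a(X))$ the derivatives of order $l+1$ cancel. So for $X,Y\in\h$ we have, with summation over repeated indices,
\begin{gather*}
h^a([X,Y])=X(h^a(Y))-Y(h^a(X))+C^a_{bd}\,h^b(X)h^d(Y),\\
X(z_i)=\rho^i_a\,h^a(X),
\end{gather*}
where $C^a_{bd}$ and $\rho^i_a$ are smooth. The function $X(z_i)$ is holomorphic, because $X$ preserves $T^{0,1}M$. Hence so is $X(f)=X(z_i)\,\p_{z_i}f$ for every holomorphic $f(z)$. Near any point we can choose $r$ sections of $\h$ whose vectors $h(X)$ form a frame of $\C^r$. Substituting them shows that $C$ and $\rho$ are holomorphic.

Consider the bracket $[f,g]=\rho(f)g-\rho(g)f+C(f,g)$ on holomorphic $\C^r$-valued functions of $z$, where $\rho(f)=\rho^i_af^a\p_{z_i}$. The expression $\rho[f,g]-[\rho f,\rho g]$ is tensorial and vanishes on the frame just chosen, so it is zero. The same argument then applies to the Jacobi identity. We obtain a holomorphic Lie algebroid, and $X\mapsto h(X)$ embeds $\h$ into its algebra of sections.

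We may assume that $\rho$ has constant rank. By Appendix \ref{SB} there is then a homomorphism $f\mapsto f^aE_a$ from this algebra of sections to holomorphic vector fields on a complex manifold $P$ fibered over the $z$-space, with pointwise independent $E_a$. The image of $\h$ is cut out by holomorphic linear equations: the field lies in the span of the $E_a$, its coefficients are constant on the fibers, and they solve the system of Lemma \ref{holsol}. By that lemma its jets form vector bundles. So the image is a holomorphic Lie algebra sheaf, and Theorem \ref{thB} is proved. \qed

\begin{rk}
Sections \ref{S3} and \ref{S4} do not use the bracket. So the description by holomorphic functions, a Vekua system and finitely many constants holds for every equation \eqref{CR}. One example is the equation of infinitesimal deformations of a pseudoholomorphic map between manifolds of any dimensions.
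\end{rk}

\section{Realization of prescribed symmetry algebras}\label{S6}

We prove Theorem \ref{thC}. First we realize the given algebra by an almost complex manifold $P$ with a list of $(1,0)$-forms. Then we absorb the forms into the almost complex structure on a product $P\times F$ with a rigid factor $F$.

\begin{lem}\label{rigid}
There is an almost complex $4$-manifold $F$ with $\hat L=T^\C F$ everywhere and without non-zero local symmetries.
\end{lem}

\begin{proof}
Near $0\in\C^2(z,w)$ the $(0,1)$-fields $\p_{\bar w}$ and $\p_{\bar z}+\bar w\p_w+\bar w^2\p_z$ define a structure with $\hat L=T^\C F$, and this condition is open. The absence of symmetries for generic $J$ is known (see \cite{K}), and follows from a count of jets. If $J$ has a non-zero symmetry, then near some point it is independent of one coordinate in a suitable chart. The $k$-jets of such structures at a point form a semialgebraic set of dimension at most $8\binom{k+3}{3}+4\binom{k+5}{4}$, in a space of dimension $8\binom{k+4}{4}$. For large $k$ the codimension exceeds $4$. By Thom's transversality theorem a small perturbation avoids this set at all points.
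\end{proof}

\emph{Step 1.} Let $P=P_1\times P_2\times P_3$, where the factors carry the following forms and functions.

The manifold $P_1$ is a small open subset of the bundle of holomorphic $q$-frames over a neighborhood of $p$. It carries the canonical form $\theta$, and a local holomorphic vector field preserves $\theta$ if and only if it is the lift of a field from the base \cite{Ko}. Lifting identifies the space of $q$-jets of vector fields at a point with the tangent space at any frame over that point. So the lifts of $\g$ span an involutive distribution of constant rank. We take the components of $\theta$ and a complete set of first integrals of this distribution. The holomorphic fields preserving these data are exactly the lifts of $\g$. This is Cartan's description of a pseudogroup by invariants.

For $P_2$, put $u=(w,\varphi)\in\C^{r+m}$. System \eqref{Vek} is equivalent to an equation $u_{\bar\zeta}=\Psi_0(\zeta,u)$ together with constraints $\ell(\zeta,u,u_\zeta)=0$, which include $\op{Im}\varphi=0$. Differentiating the equation and using its conjugate gives $v_{\bar\zeta}=\Psi_1(\zeta,u,v)$ for $v=u_\zeta$. Here $\Psi_0,\Psi_1,\ell$ are real-linear in $(u,v)$. Let $P_2$ have coordinates $(\zeta,u,v)$ and $(1,0)$-forms
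$$
d\zeta,\qquad du-\Psi_0\,d\bar\zeta,\qquad dv-\Psi_1\,d\bar\zeta .
$$
We take the forms $du-v\,d\zeta-\Psi_0\,d\bar\zeta$ and the functions $\zeta,\ell$. If a real field $X$ on $P$ preserves them, then $f=X(u)$ satisfies
$$
df=X(v)\,d\zeta+\Psi_0(\zeta,f)\,d\bar\zeta,\qquad\ell(\zeta,f,X(v))=0 .
$$
So $f$ depends only on $\zeta$, solves \eqref{Vek}, and $X(v)=f_\zeta$. Conversely, such shifts preserve these data and the almost complex structure.

The manifold $P_3$ is a neighborhood of the identity in a complex Lie group with Lie algebra $\mathfrak k\otimes\C$. We take the left-invariant holomorphic $1$-forms, and a complete set of first integrals of the real right-invariant fields corresponding to $\mathfrak k$. The fields preserving these data form an algebra isomorphic to $\mathfrak k$.

Replace each function $I$ in our list by the form $I\,d\zeta$, and add $d\zeta$. We get $(1,0)$-forms $\theta^1,\dots,\theta^N$ on $P$. Let a field $X$ preserve them and the product structure $J_P$. If $\theta^a$ is pulled back from one factor, then $\Lie_X\theta^a=0$ shows that $\theta^a(X)$ is constant along the other factors. Together with the above, this shows that the component of $X$ along each factor does not depend on the other two. So at a suitable point of $P$ the germs of such fields form the algebra $\g_p\oplus\mathfrak v\oplus\mathfrak k$.

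\smallskip

\emph{Step 2.} Take $F$ from Lemma \ref{rigid}. After shrinking it, choose $(1,0)$-fields $V_1,\dots,V_N$ on $F$ whose germs at each point are linearly independent over $\C$. For instance, multiply one non-vanishing field by powers of a coordinate. Define $J$ on $M=P\times F$ by
$$
T^{0,1}M=T^{0,1}F\oplus\Bigl\{L+\sum_a\bar\theta^a(L)V_a:\ L\in T^{0,1}P\Bigr\}.
$$
The projection to $P$ is pseudoholomorphic, and each fiber carries the structure of $F$.

We claim that $J$ determines the distribution $TF$. On an open dense set consider the foliation tangent to $\hat L\cap TM$. Its tangent spaces contain $TF$, by the choice of $F$. The function $\zeta$ and the holomorphic coordinates on $P_1,P_3$ are constant on its leaves, and so $u,v$ are holomorphic along the leaves. Now form $\hat L$ for the almost complex structure of a leaf. The real vectors in it annihilate all coordinates on $P$ and include $TF$, so they form exactly $TF$. This proves the claim, by continuity.

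Hence a local symmetry has the form $X+Y$, where $X$ is a field on $P$ that preserves $J_P$, and $Y$ is tangent to $F$. Both $X+Y$ and $X$ preserve $T^{0,1}F$. So $Y$ is a symmetry of each fiber, and $Y=0$. Finally, $X$ preserves $T^{0,1}M$ if and only if
$$
\sum_a(\Lie_X\bar\theta^a)(L)\,V_a=0\qquad\text{for all }L\in T^{0,1}P.
$$
The forms $\Lie_X\bar\theta^a$ have type $(0,1)$ and are constant along $F$. By the choice of the $V_a$, the condition means that $\Lie_X\theta^a=0$ for all $a$. Together with Step 1 this proves Theorem \ref{thC}. \qed

\appendix

\section{Systems of functional dimension one}\label{SA}

We prove Lemma \ref{veksol}. The system is first solved on a disc. The solution is then extended by symmetric hyperbolic equations, as in Garabedian's treatment of the analytic Cauchy problem \cite{Gar}.

\emph{A first order form.} Write $\gr_j=\gr_j\cV$. Choose $l$ so large that $\gr\cV$ is generated in degrees $<l$, that $\dim\gr_j$ is constant for $j\ge l$, and that a generic element of $T$ maps $\gr_l$ bijectively onto $\gr_{l+1}$. Then
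$$
\gr_l=T'\gr_{l-1}\oplus T''\gr_{l-1},
$$
because the intersection of the summands is killed by $T$. Let $l$ also exceed the orders of all relations in a finite presentation of $\cV$. Then $\cV$ is presented by a basis of $F_l$ and the first order relations among its elements.

The determinant of $X:\gr_l\to\gr_{l+1}$ is a non-zero polynomial in $X\in T$. So at each point of a member of $\cU$ it is non-zero on some real vector. A neighborhood of any point can be smoothly foliated by parametrized pseudoholomorphic discs, with a prescribed tangent direction at that point \cite{NW,Si}. By patching we get local coordinates $(\xi,\eta,y_1,\dots,y_d)$ in $K$, $d=2n-2$, such that $\p_\eta=J\p_\xi$ and $\p_\xi:\gr_l\to\gr_{l+1}$ is bijective. Then $\p_\xi\gr_{l+1}=T\gr_{l+1}=\gr_{l+2}$, so $\p_\xi$ is bijective on $\gr_{l+1}$ as well. Put $\p_0=\p_\eta$ and $\p_j=\p_{y_j}$.

Let $\varphi$ be a basis of $F_{l-1}$, and let $e$ lift a basis of $\gr_l$ adapted to the splitting above. The first order relations have the basis
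$$
C_j=\p_je-a_j\p_\xi e+\cdots\quad(0\le j\le d),\qquad
S_\nu=\p_\nu\varphi+\cdots\quad(\nu=\xi,0,\dots,d),
$$
where the dots are terms of order zero in $(e,\varphi)$. The matrices $a_j$ commute, since $\p_\xi^2$ is injective on $\gr_l$. Since $\p_\eta=J\p_\xi$, the matrix $a_0$ has two diagonal blocks, equal to $\sqrt{-1}$ and $-\sqrt{-1}$. So all $a_j$ are block diagonal.

A first order relation that involves only $\p_\xi,\p_i,\p_j$ is a combination of $C_i$, $C_j$, $S_\xi$, $S_i$, $S_j$. The second order terms cancel in the left-hand sides below, and hence
\begin{align}
(\p_j-a_j\p_\xi)C_i-(\p_i-a_i\p_\xi)C_j&\in\langle C_i,C_j,S_\xi,S_i,S_j\rangle,\label{s1}\\
\p_jS_i-\p_iS_j&\in\langle C_i,C_j,S_\xi,S_i,S_j\rangle,\label{s2}\\
\p_jS_\xi-\p_\xi S_j&\in\langle C_j,S_\xi,S_j\rangle,\label{s3}
\end{align}
where the brackets denote $K$-linear spans of the components.

Fix a compatible right-hand side, and put the origin of coordinates at the point considered. For smooth functions $(e,\varphi)$, let $C_j,S_\nu$ now denote the errors in the inhomogeneous equations. By compatibility, they satisfy the same homogeneous identities \eqref{s1}--\eqref{s3}.

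\emph{Solving on the disc $y=0$.} Let $\Delta^0$ be the operator of the equations $C_0,S_\xi,S_0$. Identity \eqref{s3} for $j=0$ is a first order operator $\Delta^1$ with $\Delta^1\Delta^0=0$, which kills the right-hand side $f$. Dilate the disc of radius $\varepsilon$ to the unit disc, and multiply both operators by $\varepsilon$. We get a complex of Sobolev spaces $H^2\to H^1\to L^2\to0$. As $\varepsilon\to0$ it converges in operator norm to the direct sum of the Cauchy--Riemann operator $\p_\eta-a_0\p_\xi$ and the de Rham complex. This limit is exact at $H^1$ and at $L^2$, so it has bounded homotopy operators $k_1,k_2$.

For small $\varepsilon$ the operators $\Theta=\Delta^0k_1+k_2\Delta^1$ and $\Delta^1k_2$ are close to the identity, and $\Delta^1\Theta=(\Delta^1k_2)\Delta^1$. Hence $\Delta^1\Theta^{-1}f=0$, and $f=\Delta^0k_1\Theta^{-1}f$. The solution obtained is smooth, because $\Delta^0$ has injective symbol.

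\emph{Extension.} Suppose that $S_\xi$ and all errors with index $<j$ vanish on the slice $y_j=\dots=y_d=0$. Let $\op{Im}a_j$ be the Hermitian imaginary part of $a_j$. Let $b_j$ equal $\pm\op{Im}a_j$ on the block where $a_0=\pm\sqrt{-1}$. Then $b_j$ commutes with $a_0$, and both $b_j$ and $a_j-b_ja_0$ are Hermitian. So
$$
H_j=\p_j-a_j\p_\xi-b_j(\p_\eta-a_0\p_\xi)
$$
is symmetric hyperbolic with time $y_j$. The Cauchy problem for a smooth linear symmetric hyperbolic system has a unique smooth local solution \cite{Fr}. Use this to extend $(e,\varphi)$ to the next slice by solving
$$
C_j=b_jC_0,\qquad S_j=0 .
$$
By \eqref{s1}, \eqref{s2} with $i=0$, and by \eqref{s3}, the functions $H_jC_0$, $\p_jS_0$, $\p_jS_\xi$ are linear combinations of $C_0,S_0,S_\xi$. By uniqueness these three errors vanish, and so does $C_j$.

Now let $0<i<j$. Identity \eqref{s1} for the pairs $(i,j)$ and $(i,0)$, and identity \eqref{s2}, show that $H_jC_i$ and $\p_jS_i$ are linear combinations of $C_i,S_i$. So these errors vanish too.

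After $d$ steps we have a solution of the whole system, and it is uniquely determined by its restriction to the disc. Thus $\Ext(\cV)=0$, and restriction identifies the germs of solutions of $\cV$ with the germs of solutions of $C_0=S_\xi=S_0=0$ on the disc. If $\cV$ has a conjugation, choose $\varphi$ real and $e=(w,\bar w)$. For real solutions the last system then takes the form \eqref{Vek}, with $\zeta=\xi+\sqrt{-1}\,\eta$. \qed

\section{Lie algebroids as algebras of vector fields}\label{SB}

We recall the classical fact used in Section \ref{S5}. Let $A\to B$ be a holomorphic Lie algebroid whose anchor $\rho$ has constant rank, and let $e_a$ be a local frame. Then locally there are a holomorphic submersion $P\to B$ and pointwise independent holomorphic fields $E_a$ on $P$, such that $f^ae_a\mapsto f^aE_a$ preserves brackets.

The claim does not depend on the frame. If $\rho=0$, then $A$ is a holomorphic family of Lie algebras. Take for $P$ the family of the corresponding local Lie groups in exponential coordinates, and for $E_a$ the invariant fields.

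If $\rho\ne0$, choose coordinates and a section $e_1$ with $\rho(e_1)=\p_{z_1}$. Along $z_1=0$ complete $e_1$ to a frame by sections $e_a$, $a>1$, whose anchors are tangent to this hypersurface. Extend them by solving the ordinary differential equations $[e_1,e_a]=0$. Then the fields $\rho(e_a)$, $a>1$, are independent of $z_1$ and have no $\p_{z_1}$-component. So $[e_a,e_b]$ has no $e_1$-component for $a,b>1$, and by the Jacobi identity its coefficients are independent of $z_1$. Thus $A$ is the product of the tangent algebroid of the $z_1$-line and an algebroid whose anchor has smaller rank. Take $E_1=\p_{z_1}$ and argue by induction.

\end{document}
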